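\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hind}{h_{\mathit{ind}}}
\newcommand{\Xd}{X^{\otimes d}}

\title[Limiting entropy by induction on the dimension]{On the limiting entropy of isotropic subshifts, by induction on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meyerovitch and Pavlov proved that, for every one-dimensional subshift, the topological entropy of its $d$th axial power converges to its independence entropy as $d \to \infty$. We give a short, self-contained proof which uses only the basic properties of Shannon entropy on finite sets.

The idea is to measure entropy relative to a level slightly above the independence entropy. For a random legal word, subadditivity then improves by a constant factor $\lambda<1$, and the chain rule turns this into a factor $\lambda^d$ for a random legal $d$-dimensional array.
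\end{abstract}

\maketitle

\section{Introduction}

Suppose that a large $d$-dimensional cube is to be filled with $0$s and $1$s so that $111$ never occurs parallel to a coordinate axis. Here is one way to do it: write $0$ at each site whose coordinate sum is divisible by $3$, and fill the other sites freely. This produces $\frac23\log 2$ units of entropy per site. Can one do substantially better? When $d=1$ one can, but the possible gain per site tends to zero as $d$ grows. This note gives a short explanation, valid for any one-dimensional constraint.

Such constraints are described by \emph{subshifts}, the nonempty closed shift-invariant sets $X \subseteq \Sigma^{\zz}$ over a finite alphabet $\Sigma$. Imposing $X$ on every axis-parallel line of $\zz^d$ gives the \emph{axial power} $\Xd$, and the limit $h_\infty(X)$ of the topological entropies $h(\Xd)$ is the \emph{limiting entropy} of $X$. The \emph{independence entropy} $\hind(X)$ is the largest entropy per site that can be reached in one dimension as above, by fixing a set of letters at each site and choosing from these sets freely. Louidor, Marcus and Pavlov \cite{LMP} introduced it, showed that $\hind(X) \le h_\infty(X)$, and proved equality for certain classes of subshifts. The general case is the main result of Meyerovitch and Pavlov \cite{MP}.

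\begin{theorem}\label{main}
Every $\zz$ subshift $X$ satisfies
\[
\lim_{d\to\infty} h(\Xd) = \hind(X).
\]
\end{theorem}

The proof in \cite{MP} passes to an action of $\bigoplus_{\mathbb N}\zz$ and chooses, by the variational principle, a measure of maximal entropy which is invariant under permutations of the axes. De Finetti's theorem then yields a factor over which the sites are independent. This factor is shown to have zero entropy, and the Abramov--Rokhlin formula completes the argument. Elishco, Meyerovitch and Schwartz \cite{EMS} later adapted that proof to convex semiconstrained systems. For symmetric nearest-neighbor constraints there are finitary entropy methods, going back to Kahn \cite{Kahn}, which give much finer information; see \cite{EG,PS}.

Our proof takes place in the cube $\{1,\dots,n\}^d$ with $n$ fixed, and has two steps. First, if the letters of a random legal word have too much entropy, then they cannot be independent. By compactness, the word loses a fixed fraction of the excess entropy of its letters (Lemma~\ref{word}). Second, by the chain rule, this loss is incurred once in each of the $d$ directions (Lemma~\ref{array}). No invariant measures, exchangeability or infinite-dimensional systems are needed.

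Several ingredients have precedents. Lemma~\ref{word} has the form of an entropic Brascamp--Lieb inequality \cite{CC}, and the proof of Lemma~\ref{array} is a version of the standard chain-rule tensorization of such inequalities; see \cite{LCCV}. The idea that conditioning makes sites nearly independent is central to \cite{MP}, and appears in finite form in the pinning lemma \cite{Mon,RT}. Counting a constrained family by its largest product subfamily is also the theme of the container theorems in \cite{FOU}. None of these results is used below. What we believe to be new is the observation that Lemma~\ref{word} holds for every subshift and that iterating it proves Theorem~\ref{main}.

Section~\ref{defns} fixes notation and, for completeness, proves two routine facts about independence entropy. Theorem~\ref{main} is proved in Section~\ref{mainproof}. Section~\ref{future}, on which the proof does not depend, makes the constants explicit and mentions what the method leaves open.

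\section{Definitions and preliminaries}\label{defns}

Throughout, $X\subseteq\Sigma^{\zz}$ is a subshift, $q=|\Sigma|$, $[n]=\{1,\dots,n\}$, and logarithms are natural. We write $L_n\subseteq\Sigma^n$ for the set of words of length $n$ occurring in $X$. The $d$th axial power of $X$ is
\[
\Xd=\{x\in\Sigma^{\zz^d} : (x_{v+je_i})_{j\in\zz}\in X \text{ for all } v\in\zz^d,\ i\in[d]\}.
\]
It is nonempty, as it contains $v\mapsto z_{v_1+\dots+v_d}$ for each $z\in X$. Let $F_N=\{-N,\dots,N\}^d$, and let $\LL(\Xd,F_N)$ be the set of restrictions to $F_N$ of points of $\Xd$. The topological entropy of $\Xd$ is
\[
h(\Xd)=\lim_{N\to\infty}\frac{1}{|F_N|}\log|\LL(\Xd,F_N)|.
\]

Let $B_{n,d}\subseteq\Sigma^{[n]^d}$ be the set of arrays in which every axis-parallel line, read in increasing order, belongs to $L_n$. In particular $B_{n,1}=L_n$. The cube $F_N$ is covered by $\lceil (2N+1)/n\rceil^d$ translates of $[n]^d$, and on each of them a point of $\Xd$ restricts to an element of $B_{n,d}$. Hence $B_{n,d}$ is nonempty and
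\begin{equation}\label{tiling}
h(\Xd)\le n^{-d}\log|B_{n,d}| \qquad\text{for all } n,d\ge1.
\end{equation}

\subsection{Multi-choice subshifts and independence entropy}

A string $A_1\dots A_n$ of nonempty subsets of $\Sigma$ is \emph{independently legal} if $A_1\times\dots\times A_n\subseteq L_n$. The \emph{multi-choice shift} $\widehat X$ consists of the sequences $(\hat x_i)_{i\in\zz}$ of nonempty subsets of $\Sigma$ with $\prod_{i}\hat x_i\subseteq X$. Put
\[
M_n=\max_{A_1\times\dots\times A_n\subseteq L_n}\ \prod_{i=1}^n|A_i|,
\qquad
\widehat M_n=\max_{\hat x\in\widehat X}\ \prod_{i=1}^n|\hat x_i|.
\]
Both sequences are submultiplicative, so both have an exponential growth rate. The independence entropy is
\[
\hind(X)=\lim_{n\to\infty}\tfrac1n\log\widehat M_n .
\]
In \cite{MP} it is defined in this way, and described informally using $M_n$. A standard compactness argument shows that the two versions agree.

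\begin{lemma}\label{local}
$\lim_{n\to\infty}\frac1n\log M_n=\hind(X)$.
\end{lemma}

\begin{proof}
Clearly $M_n\ge\widehat M_n$. For the other direction, fix $n$. Suppose that a string of length $n$ lies at the center of arbitrarily long independently legal strings. By a diagonal argument it occurs in a bi-infinite sequence all of whose finite substrings are independently legal, and this sequence lies in $\widehat X$ because $X$ is closed. There are finitely many strings of length $n$, so for some $r$ the central $n$ terms of every independently legal string of length $n+2r$ occur in $\widehat X$.

Cutting a string of length $kn+2r$ into two ends of length $r$ and $k$ blocks of length $n$ now gives $M_{kn+2r}\le q^{2r}\widehat M_n^{\,k}$. Thus the growth rate of $(M_m)$ is at most $\frac1n\log\widehat M_n$, for every $n$.
\end{proof}

The easy half of Theorem~\ref{main}, and the diagonal construction which proves it, come from \cite{LMP}.

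\begin{lemma}\label{lower}
$h(\Xd)\ge\hind(X)$ for every $d$.
\end{lemma}

\begin{proof}
Choose $\hat x\in\widehat X$ attaining $\widehat M_k$, and write $s(v)=v_1+\dots+v_d$. For any $t\in\zz$, every $y$ with $y_v\in\hat x_{t+s(v)}$ for all $v$ belongs to $\Xd$. Therefore
\[
\log|\LL(\Xd,F_N)|\ge\sum_{v\in F_N}\log|\hat x_{t+s(v)}|.
\]
Average this over $t\in[k]$. For $v\in F_N$ the interval $[k]+s(v)$ misses at most $dN$ points of $[k]$, so
\[
\frac{1}{|F_N|}\log|\LL(\Xd,F_N)|\ge\frac{\log\widehat M_k-dN\log q}{k}.
\]
Let $k\to\infty$, and then $N\to\infty$.
\end{proof}

\subsection{Shannon entropy}

All random variables take finitely many values. The entropy of $U$ is $H(U)=-\sum_u\Pr(U=u)\log\Pr(U=u)$, and $H(U\mid V)$ is the average over $V$ of the entropy of the conditional law of $U$. We use the following textbook facts \cite[Chapter~2]{CT}.
\begin{enumerate}
\item If $U$ takes values in $A$, then $H(U)\le\log|A|$, with equality when $U$ is uniform on $A$.
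\item (Chain rule) $H(U_1,\dots,U_n)=\sum_k H(U_k\mid U_1,\dots,U_{k-1})$.
\item If $V'$ is a function of $V$, then $H(U\mid V)\le H(U\mid V')$.
\item $H(U_1,\dots,U_n)\le\sum_k H(U_k)$, with equality only if the $U_k$ are independent.
\end{enumerate}

\section{Proof of Theorem \ref{main}}\label{mainproof}

Fix $n\ge1$ and a real number $c>\frac1n\log M_n$. For a random configuration $x\in\Sigma^S$ on a finite set of sites $S$, define its \emph{excess entropy} by
\[
H_c(x)=H(x)-c|S|,\qquad H_c(x\mid V)=H(x\mid V)-c|S|.
\]
This may be negative. Since $c|S|$ is additive in $S$, the chain rule holds for $H_c$ whenever a configuration is split into disjoint pieces. Fact (3) holds for $H_c$ as well.

\begin{lemma}\label{word}
There is $\lambda\in(0,1)$ such that every random word $w\in L_n$ satisfies
\[
H_c(w)\le\lambda\sum_{i=1}^n H_c(w_i).
\]
\end{lemma}

\begin{proof}
The quantities
\[
T=\sum_i H_c(w_i)\qquad\text{and}\qquad D=T-H_c(w)=\sum_iH(w_i)-H(w)\ge0
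\]
are continuous functions of the law of $w$. We must find $\lambda$ with $D\ge(1-\lambda)T$.

If $D=0$, the letters $w_i$ are independent. The product of their supports $A_i$ is then contained in $L_n$, so
\[
T\le\sum_i\log|A_i|-cn\le\log M_n-cn<0.
\]
Hence $D>0$ on the compact set of laws with $T\ge0$, and on this set $T/D$ is bounded by some $C>1$. Outside this set $T\le CD$ trivially. Take $\lambda=1-1/C$.
\end{proof}

\begin{lemma}\label{array}
With the same $\lambda$, for every $d\ge1$, every random array $x\in B_{n,d}$ satisfies
\[
H_c(x)\le\lambda^d\sum_{v\in[n]^d}H_c(x_v).
\]
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being Lemma~\ref{word}. For $d\ge2$, write sites as $(u,k)$ with $u\in[n]^{d-1}$ and $k\in[n]$. The array $x$ splits into slices $x_{*,k}\in B_{n,d-1}$, and also into lines $x_{u,*}\in L_n$. Let $x_{*,<k}$ denote the first $k-1$ slices, and $x_{u,<k}$ the first $k-1$ letters of the line $x_{u,*}$. Then
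\begin{align*}
H_c(x)&=\sum_k H_c(x_{*,k}\mid x_{*,<k})
  &&\text{(chain rule)}\\
&\le\lambda^{d-1}\sum_k\sum_u H_c(x_{u,k}\mid x_{*,<k})
  &&\text{(induction)}\\
&\le\lambda^{d-1}\sum_u\sum_k H_c(x_{u,k}\mid x_{u,<k})
  &&\text{(fact (3))}\\
&=\lambda^{d-1}\sum_u H_c(x_{u,*})
  &&\text{(chain rule)}\\
&\le\lambda^{d}\sum_u\sum_k H_c(x_{u,k})
  &&\text{(Lemma~\ref{word}).}
\end{align*}
In the second line, the inductive hypothesis is applied to the conditional law of $x_{*,k}$ given each value of $x_{*,<k}$, and the results are averaged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{array} to a uniformly random $x\in B_{n,d}$. Here $H_c(x)=\log|B_{n,d}|-cn^d$, and $H_c(x_v)\le\log q$ because $c>0$. Together with \eqref{tiling}, this gives
\begin{equation}\label{bound}
h(\Xd)\le n^{-d}\log|B_{n,d}|\le c+\lambda^d\log q .
\end{equation}
As $\lambda$ does not depend on $d$, we get $\limsup_{d}h(\Xd)\le c$. Letting $c$ decrease to $\frac1n\log M_n$, and then letting $n\to\infty$, we obtain $\limsup_d h(\Xd)\le\hind(X)$ by Lemma~\ref{local}. Lemma~\ref{lower} supplies the matching lower bound.
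\end{proof}

Let us return to the subshift which forbids $111$. Among any three consecutive sets of an independently legal string, at least one is $\{0\}$, and the strings $(\{0\}\{0,1\}\{0,1\})^k$ are independently legal. So $M_{3k}=4^k$, and the limiting entropy is $\frac23\log2$, as claimed in the introduction.

\section{Further problems and research directions}\label{future}

\subsection{Finitistic results}

The argument of \cite{MP} gives no rate of convergence. To obtain one here, it suffices to compute a value of $\lambda$. Put $\omega(t)=-t\log t-(1-t)\log(1-t)+t\log q$, an increasing function on $(0,\frac12]$.

\begin{proposition}\label{rate}
If $q\ge2$, then for all $n,d\ge1$ and $0<\eta\le\frac1{2q}$,
\[
h(\Xd)\le\frac1n\log M_n+\omega(q\eta)+\exp\Big(-\frac{d\,\eta^n}{n\log q}\Big)\log q .
\]
\end{proposition}

\begin{proof}
Let $c=\frac1n\log M_n+\omega(q\eta)$ and $\lambda=1-\eta^n/(n\log q)\in(0,1)$. By \eqref{bound}, it is enough to check that $D\ge(1-\lambda)T$, in the notation of Lemma~\ref{word}. The set $A_i=\{a:\Pr(w_i=a)\ge\eta\}$ is nonempty, and $\Pr(w_i\notin A_i)\le q\eta$. Conditioning on whether $w_i\in A_i$ gives $H(w_i)\le\log|A_i|+\omega(q\eta)$.

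If $A_1\dots A_n$ is independently legal, it follows that $T\le0\le D$. Otherwise, let $\mu$ be the law of $w$ and $P$ the product of its marginals. Some word outside $L_n$ has $P$-measure at least $\eta^n$, so by Jensen's inequality
\[
D=\sum_{z:\,\mu(z)>0}\mu(z)\log\frac{\mu(z)}{P(z)}\ge-\log P(L_n)\ge\eta^n\ge(1-\lambda)T,
\]
where the last step uses $T\le n\log q$.
\end{proof}

For the subshift which forbids $111$, for example, taking $n=3$ and $\eta=d^{-1/4}$ gives $h(\Xd)=\frac23\log2+O(d^{-1/4}\log d)$. In the examples treated in \cite{LMP} the convergence is exponential. The bound \eqref{bound} does not prove this in general, since $\lambda$ may tend to $1$ as $c$ decreases. It would be interesting to know whether a refinement of Lemma~\ref{word} gives an exponential rate for every subshift of finite type.

\subsection{Measures of maximal entropy}

Besides Theorem~\ref{main}, Meyerovitch and Pavlov describe the permutation-invariant measures of maximal entropy on the infinite-dimensional axial power. We have not reproved that description. Can a finite-dimensional version of it be extracted from the cases of near equality in Lemma~\ref{array}?

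\begin{thebibliography}{99}

\bibitem{CC} E.~A. Carlen and D.~Cordero-Erausquin, Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities, \emph{Geom. Funct. Anal.} 19 (2009), 373--405.

\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{EMS} O.~Elishco, T.~Meyerovitch and M.~Schwartz, On independence and capacity of multidimensional semiconstrained systems, \emph{IEEE Trans. Inform. Theory} 64 (2018), 6461--6483.

\bibitem{EG} J.~Engbers and D.~Galvin, $H$-coloring tori, \emph{J. Combin. Theory Ser. B} 102 (2012), 1110--1133.

\bibitem{FOU} V.~Falgas-Ravry, K.~O'Connell and A.~Uzzell, Multicolour containers, extremal entropy and counting, arXiv:1801.05195.

\bibitem{Kahn} J.~Kahn, An entropy approach to the hard-core model on bipartite graphs, \emph{Combin. Probab. Comput.} 10 (2001), 219--237.

\bibitem{LCCV} J.~Liu, T.~A. Courtade, P.~Cuff and S.~Verd\'u, Information-theoretic perspectives on Brascamp--Lieb inequality and its reverse, arXiv:1702.06260.

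\bibitem{LMP} E.~Louidor, B.~Marcus and R.~Pavlov, Independence entropy of $\zz^d$-shift spaces, \emph{Acta Appl. Math.} 126 (2013), 297--317.

\bibitem{MP} T.~Meyerovitch and R.~Pavlov, On independence and entropy for high-dimensional isotropic subshifts, \emph{Proc. London Math. Soc.} 109 (2014), 921--945; arXiv:1112.1351.

\bibitem{Mon} A.~Montanari, Estimating random variables from random sparse observations, \emph{European Trans. Telecommun.} 19 (2008), 385--403.

\bibitem{PS} R.~Peled and Y.~Spinka, Long-range order in discrete spin systems, arXiv:2010.03177.

\bibitem{RT} P.~Raghavendra and N.~Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, \emph{Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms} (2012), 373--387.

\end{thebibliography}

\end{document}
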